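\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\Sw}{{\cal S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Uniqueness of Gravitational Instantons\\ from the Signs of their Nuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be a simply connected Ricci-flat 4-manifold with an isometric circle
action. Suppose that the length of the orbits tends to a constant and that the
orbit space is asymptotic to $\R^3/\Gamma$, for any finite rotation group
$\Gamma$. We prove the following.
\begin{itemize}
\item If all isolated fixed points have the same sign, then $\M$ is
multi-Taub-NUT, Schwarzschild or Taub-bolt.
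\item If the intersection form is semi-definite or $\chi(\M)\le 3$, the only
further possibilities are the Kerr and Chen--Teo instantons, provided that
$\Gamma$ is cyclic and the end has integer Euler number. This proviso holds for
all asymptotically flat ends.
\end{itemize}
No second Killing field is assumed. Both results come from a sharp pointwise
bound for the self-dual part of the Killing 2-form.

\medskip\noindent MSC number 53C25
\end{abstract}

\section{Introduction}

A gravitational instanton is a complete Ricci-flat Riemannian 4-manifold whose
curvature decays at infinity. If a circle acts on it by isometries, the fixed
set consists of points (``nuts'') and surfaces (``bolts'') \cite{GH}, and one
would like to know how far these determine the metric. Mars and Simon \cite{MS}
characterized the Schwarzschild and Taub-bolt instantons by three conditions:
simple connectivity, absence of nuts, and an orbit space which is an
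asymptotically flat manifold. They asked whether the manifold assumption is
needed, and what happens when nuts are admitted.

Nuts cannot be admitted without restriction. The Kerr and Chen--Teo \cite{CT}
instantons have them, and so do the toric instantons of arbitrarily large second
Betti number found by Li and Sun \cite{LS}. These examples rotate at infinity.
When their orbits close, the orbit space is asymptotic to $\R^3/\Z_q$ with
$q>1$, and the positive mass argument of \cite{MS} does not apply. For such
ends, the closest earlier work assuming only a circle symmetry is that of
Aksteiner, Andersson, Dahl, Nilsson and Simon \cite{AADNS}. It treats three
manifolds: $S^4\setminus S^1$, $\C P^2\setminus\{\mathrm{pt}\}$ and
$\C P^2\setminus S^1$. Combined with \cite{Li}, it shows that the metric is
Kerr, Taub-bolt or Chen--Teo, respectively. Much more is known when there are
two commuting Killing fields \cite{LS,ADN1,ADN2}.

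Here we prove uniqueness without fixing the manifold or bounding its Betti
numbers. The first part of our result singles out the metrics
\begin{align}
ds^2&=V^2(d\tau+\eta)^2+V^{-2}d\vec x^{\,2},
&V^{-2}&=1+\sum_{i=1}^k\frac{1}{2\kappa|\vec x-\vec x_i|},\label{mTN}\\
ds^2&=V^2(d\tau+2n\cos\vartheta\,d\phi)^2+\frac{dr^2}{V^2}+(r^2-n^2)d\Omega^2,
&V^2&=\frac{r^2-2mr+n^2}{r^2-n^2}.\label{TB}
\end{align}
With $k\ge1$ and $d\eta=*dV^{-2}$, (\ref{mTN}) is multi-Taub-NUT \cite{Ha}. The
metric (\ref{TB}) is Schwarzschild for $n=0$, $m>0$, and Taub-bolt \cite{Pa} for
$m=\frac54|n|>0$.

Let $\xi$ be the Killing field of the action, $V=|\xi|$, and $\N=\M/S^1$. The
{\it sign} of a nut is the sign of the Pfaffian of $\nabla\xi$ there. Reversing
the orientation of $\M$ reverses all signs. We use the following conditions.
\begin{description}
\item[T1.] $(\M,g)$ is a connected Ricci-flat 4-manifold with an effective
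isometric circle action.
\item[T2.] $\M$ is simply connected.
\item[T3.] $\N$ is asymptotic to $\R^3/\Gamma$ for a finite group
$\Gamma\subset SO(3)$, and $V\to1$ at infinity.
\item[T4.] $\Gamma$ is cyclic and the Euler number $e$ of the end is an integer.
\end{description}
The terms in {\bf T3} and {\bf T4} are defined in Sect.~3.

\medskip\noindent
{\bf Theorem}~{\it Let $(\M,g)$ satisfy {\bf T1}--{\bf T3}.
\begin{description}
\item[(a)] If all nuts have the same sign, or there are none, then $(\M,g)$ is
multi-Taub-NUT, Schwarzschild or Taub-bolt.
\item[(b)] Suppose that {\bf T4} also holds. If the intersection form on
$H_2(\M;\R)$ is semi-definite, or if $\chi(\M)\le3$, then $(\M,g)$ is
multi-Taub-NUT, Kerr (including Schwarzschild), Taub-bolt or Chen--Teo.
\end{description}}

Part (a) weakens three hypotheses of \cite{MS}. It admits nuts of one sign with
arbitrary weights, it does not require $\N$ to be a manifold, and it allows any
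group $\Gamma$. The Kerr instanton, with one nut of each sign, shows that the
sign condition is needed.

Condition {\bf T4} holds whenever the cross-section of the end is
$S^2\times S^1$ (the asymptotically flat case), whatever the rational rotation.
It also holds whenever the action is free at infinity. The three manifolds of
\cite{AADNS} satisfy {\bf T4} and have $\chi\le3$, so part (b) extends that
result to all semi-definite intersection forms. The bound $\chi\le3$ is sharp,
because of the asymptotically flat instantons with four fixed points
\cite{LS,Te}.

The proof starts from a differential inequality for the self-dual part $F$ of
$2\,d\xi$. This inequality is a pointwise version of the divergence identity of
\cite{Si,AADNS}, which goes back to Israel \cite{Is} and Robinson \cite{Ro}.
Maximum principles for the corresponding static quantity appear in \cite{AM}.
The operator involved is singular at every fixed point. Our main observation is
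that it still obeys the strong maximum principle at the negative nuts. Hence
$|F|$ is controlled everywhere by its values at the bolts and the positive nuts.
In part (a) this eliminates all exceptional orbits and the group $\Gamma$, after
which the doubling method of \cite{BM,MS} becomes available. In part (b) an
arithmetic argument shows that the bound is attained, and this forces the metric
to be conformally K\"ahler.

Sect.~2 describes the fixed points and the exceptional orbits, and Sect.~3 the
end. The maximum principle is proved in Sect.~4 and the theorem in Sect.~5.
Sect.~6 lists what remains open. We assume {\bf T1}--{\bf T3} throughout and fix
an orientation of $\M$.

\section{Properties of nuts and bolts}

Let $2\pi/\kappa$ be the period of the action. In suitable oriented normal
coordinates $(z_1,z_2)\in\C^2$ at a fixed point, the flow of $\xi$ is
\begin{equation}\label{action}
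(z_1,z_2)\mapsto\left(e^{ia\kappa\tau}z_1,\;e^{i\eps b\kappa\tau}z_2\right).
\end{equation}
At a nut, the {\it weights} $a,b\ge1$ are coprime integers and $\eps=\pm1$ is
the sign. On a bolt, $a=1$ and $b=0$. We call the bolts and the positive nuts
{\it sources}. An orbit is {\it exceptional} if its isotropy group is finite and
non-trivial.

From {\bf T3} we need for now only that $\M$ is the union of a compact invariant
domain $\M_0$, which contains the fixed set, and a product end
$[r_0,\infty)\times L$ with $L$ connected. The following description is familiar
for closed manifolds \cite{Fi}.

\begin{lemma}\label{rods}
Every bolt is a sphere, and $\chi(\M)$ is the number of nuts plus twice the
number of bolts. Every exceptional orbit lies on an invariant surface, called a
rod, which is either a sphere containing two nuts or a plane containing one nut.
Away from its nuts a rod has constant isotropy $\Z_w$, $w\ge2$. At each of its
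nuts it is the coordinate plane of weight $w$ in (\ref{action}).
\end{lemma}

{\it Proof.} Let $p$ be a prime and use coefficients in $\Z_p$. Since $\M_0$ is
simply connected with connected boundary, $H_1(\M_0)=0$ and
$H_3(\M_0)\cong H^1(\M_0,L)=0$. So $\sum b_i(\M_0)=\chi(\M)$.

Let $Y\subset\M_0$ be the fixed set of $\Z_p\subset S^1$. The circle acts on $Y$
and on $\M_0$ with the same fixed set. Hence both have the Euler characteristic
of that set. The Smith inequality \cite[Ch.~III]{Br} now gives
\[
\textstyle\sum b_i(Y)\le\sum b_i(\M_0)=\chi(Y),
\]
so $b_1(Y)=0$. The components of $Y$ are points and surfaces. For odd $p$ the
surfaces are orientable, because the rotation orients their normal bundles.
Thus, for every $p$, they are spheres or discs.

Each bolt is such a component. On any other surface component the circle acts
non-trivially, hence by rotations. Every exceptional orbit lies in $Y$ for some
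$p$, and the lemma follows from (\ref{action}).\qed

A nut lies on one rod for each of its weights which exceeds 1. The rods
therefore organize the nuts into {\it chains}. A chain is a maximal sequence of
nuts $p_1,\dots,p_k$, where $p_i$ has sign $\eps_i$ and weights $w_{i-1},w_i$,
and is joined to $p_{i+1}$ by a rod with isotropy $\Z_{w_i}$. A chain may close
up. If it does not, each of its two extreme weights either equals 1 (a {\it free
end}) or belongs to a non-compact rod. We call a chain {\it compact} if it has no
non-compact rod, and a {\it line} if it has two. We put
\[
s=\sum_{i=1}^k\frac{\eps_i}{w_{i-1}w_i}.
\]

\begin{lemma}\label{chains}
For a compact chain, $s$ is an integer. For a line whose nuts are all negative,
$-1<s<0$.
\end{lemma}

{\it Proof.} Orient each rod by the direction of increasing $i$, followed by
$\xi$. This orients its normal bundle, on which $\Z_{w_i}$ then acts with a
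constant weight $\nu_i$ modulo $w_i$.

At $p_i$ the outgoing rod has tangential weight $w_i$ and normal weight
$\eps_iw_{i-1}$. The incoming rod has tangential weight $-w_{i-1}$ and normal
weight $-\eps_iw_i$. Hence
\[
\nu_i\equiv\eps_iw_{i-1}\pmod{w_i},\qquad
\nu_{i-1}\equiv-\eps_iw_i\pmod{w_{i-1}}.
\]
Choose integers $k_i$ with $k_i\nu_i\equiv1\pmod{w_i}$, where $k_i$ is arbitrary
if $w_i=1$. Then $k_iw_{i-1}-k_{i-1}w_i\equiv\eps_i$ modulo each of the coprime
numbers $w_{i-1}$ and $w_i$. That is,
\begin{equation}\label{farey}
\frac{k_i}{w_i}-\frac{k_{i-1}}{w_{i-1}}\equiv\frac{\eps_i}{w_{i-1}w_i}\pmod 1 .
\end{equation}
Summing over a compact chain proves the first claim.

For a negative line, choose the $k_i$ successively so that (\ref{farey}) is an
equality. The fractions $k_i/w_i$ then decrease. None of them is an integer,
since $w_i\ge2$ and $k_i$ is prime to $w_i$. No integer lies between two
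consecutive ones either, for their difference would then be at least
$1/w_{i-1}+1/w_i$. So they all lie in one open interval of length 1.\qed

\begin{lemma}\label{form}
If the intersection form is negative semi-definite, there is at most one source.
\end{lemma}

{\it Proof.} Suppose there are two. The principal orbits form a connected
3-manifold, so we can join the two sources by a thin strip in $\N$ which
otherwise consists of principal orbits. At a bolt we let the two long edges of
the strip end along normal rays at distinct points. At a positive nut we let
both edges end at the nut, along the images of the invariant curves
$z_1^b=tz_2^a$ for two nearby values $t\ne0$.

The preimages $C,C'$ of the edges are homologous 2-cycles in $\M$. They meet
only at those ends which are nuts. There they are complex curves, oriented
alike, with local intersection number $ab$. So $C\cdot C>0$ unless both sources
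are bolts. In that case $C\cdot C=0$, and $C\cdot{\cal B}=\pm1$ for either bolt
${\cal B}$. Then $jC\pm{\cal B}$ has positive square for large $j$. Both cases
contradict the hypothesis.\qed

\section{Asymptotic structure}

Away from the fixed set, $\N$ is an orbifold with metric
$h=g-V^{-2}\xi\otimes\xi$. We identify vectors with 1-forms and put
$\theta=V^{-2}\xi$ and $\gamma=V^2h$.

\medskip\noindent
{\bf Definition}~{\it $\N$ is asymptotic to $\R^3/\Gamma$ if $\M$ is the union
of a compact invariant domain containing the fixed set and an end
$\M^\infty$, with the following properties.
\begin{enumerate}
\item The orbifold $\M^\infty/S^1$ is $(\R^3\setminus B)/\Gamma$, where $B$ is an
open ball about the origin.
\item The lift of $h$ to $\R^3\setminus B$ satisfies
$h_{ij}-\delta_{ij}=O^2(r^{-\delta})$ for some $\delta>0$.
\end{enumerate}}
Here $O^2(r^\alpha)$ means that the derivatives of order $j\le2$ are
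$O(r^{\alpha-j})$. For trivial $\Gamma$ this is the definition used in
\cite{MS}.

The cross-section $L$ of the end is a Seifert fibration over $S^2/\Gamma$. With
$L$ oriented as the boundary of $\M_0$, its Euler number is
\[
e=\frac{\kappa^2}{4\pi^2}\int_L\theta\wedge d\theta .
\]
The non-compact rods correspond to the cone points of $S^2/\Gamma$. If these
have orders $q_j$, the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\frac{2}{|\Gamma|}=2-\sum_j\left(1-\frac1{q_j}\right).
\end{equation}

We next recall the field equations. Since $g$ is Ricci-flat, the forms
$F_\pm=d\xi\pm*d\xi$ are closed and coclosed. By {\bf T2} there are invariant
functions $U_\pm$ on $\M$ with $dU_\pm=\iota_\xi F_\pm$. The Ernst potentials of
\cite{MS} are $1-U_\pm$. We normalize $|e^1\wedge e^2|=1$ and put
$f_\pm=|F_\pm|/\sqrt2$ and $\Delta=\mathrm{div}\,\mathrm{grad}$. Then
\begin{equation}\label{basic}
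V^2F_\pm=\xi\wedge dU_\pm\pm*(\xi\wedge dU_\pm),\qquad
|dU_\pm|=Vf_\pm,\qquad \Delta U_\pm=-f_\pm^2 .
\end{equation}
The last equation follows from $\Delta U_\pm=-\langle d\xi,F_\pm\rangle$.

We drop the subscript $+$ when no confusion is possible. The Killing identity
expresses $\nabla d\xi$ through the curvature, and its self-dual part is
\begin{equation}\label{killing}
\nabla_XF=2\,\Sw\big((\xi\wedge X)^+\big).
\end{equation}
Here $\Sw:\Lambda^+\to\Lambda^+$ is a fixed non-zero multiple of the self-dual
Weyl tensor $W^+$. It is symmetric, trace-free and divergence-free. Finally, at
a fixed point $p$, (\ref{action}) gives
\begin{equation}\label{local}
\begin{split}
f(p)&=2\kappa|a+\eps b|,\\
U&=U(p)-\kappa^2(a+\eps b)\left(a|z_1|^2+\eps b|z_2|^2\right)+O(|z|^3).
\end{split}
\end{equation}

\begin{lemma}\label{asym}
The additive constants in $U_\pm$ can be chosen so that $U_++U_-=2-2V^2$ and, in
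suitable coordinates on the cover of the end,
\begin{equation}\label{exp}
U_\pm=\frac{c_\pm}{r}+O^2(r^{-2}),\qquad \gamma_{ij}=\delta_{ij}+O^2(r^{-2}),
\end{equation}
with constants $c_\pm$. The curvature of $g$ is square integrable. If
$F\not\equiv0$, then $U>0$ on $\M$, $c>0$, and
\begin{equation}\label{flux}
\int_\M f^2=\frac{8\pi^2c}{\kappa|\Gamma|},\qquad
\lim_{r\to\infty}\frac{U^2}{f}=c .
\end{equation}
The same holds for $F_-$.
\end{lemma}

{\it Proof.} The expansions (\ref{exp}) are contained in Lemma~5 of \cite{MS}.
The proof of that lemma uses only the reduced field equations on
$\R^3\setminus B$, the decay of $h$ and the limit $V\to1$. It therefore applies
on the cover.

By (\ref{basic}), $\nabla\xi=O(r^{-2})$. The horizontal part of $\nabla^2U_\pm$
is the Hessian for $h$, and its other components are products of $\nabla\xi$ and
$dU_\pm$. So $\nabla F_\pm=O(r^{-3})$. By (\ref{killing}) and its analogue for
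$F_-$, the curvature is $O(r^{-3})$. As the volume growth is cubic, the
curvature is square integrable.

If $F\not\equiv0$, then $U$ is superharmonic, non-constant and tends to zero.
Hence it is positive. The flux of $U$ through an invariant hypersurface is
$2\pi/\kappa$ times its flux in $(\N,\gamma)$. On the cover the latter tends to
$-4\pi c$. Integrating $\Delta U=-f^2$ gives the first formula in (\ref{flux}),
so $c>0$. The second follows from $f=|dU|_\gamma=cr^{-2}+O(r^{-3})$.\qed

The next two identities are localization formulas of the kind used in
\cite{GH,DH}.

\begin{lemma}\label{loc}
If there are no bolts and $F\not\equiv0$, then
\begin{equation}\label{locform}
\sum_{{\rm nuts}\ p}\frac{\eps_p}{a_pb_p}=e,\qquad
\sum_{{\rm nuts}\ p}\frac{\eps_p\,U(p)^2}{a_pb_p}=\frac{4\kappa c}{|\Gamma|}.
\end{equation}
\end{lemma}

{\it Proof.} Where $V>0$, every 4-form $\Phi$ equals
$\theta\wedge\iota_\xi\Phi$. Using $\iota_\xi d\theta=0$ and $\iota_\xi F=dU$ we
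find
\[
d\theta\wedge d\theta=0,\qquad
d\theta\wedge F=\theta\wedge d\theta\wedge dU,\qquad
F\wedge F=2\,\theta\wedge dU\wedge F .
\]
Hence $\theta\wedge d\theta$ is closed, and
\[
d\left[\theta\wedge(2UF+U^2d\theta)\right]=-F\wedge F=-2f^2\,d{\rm vol}.
\]
Apply Stokes' theorem to both 3-forms on a large domain with small balls about
the nuts removed. As a ball shrinks, the integral of $\theta\wedge d\theta$ over
its boundary tends to the value $4\pi^2\eps/(\kappa^2ab)$ of the flat model
(\ref{action}), while that of $U\theta\wedge F$ tends to zero. The second 3-form
is $O(r^{-3})$, so it contributes nothing at infinity. Now use (\ref{flux}).\qed

\section{A maximum principle}

In this section $F\not\equiv0$. Where $V>0$ we define the elliptic operator
\[
{\cal L}\,\varphi=\Delta\varphi+V^{-2}\langle\nabla U,\nabla\varphi\rangle .
\]
By (\ref{basic}), ${\cal L}U=0$.

At a point where $V>0$ and $f>0$, choose an orthogonal basis
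$\omega_1=F/f,\omega_2,\omega_3$ of $\Lambda^+$ with $|\omega_i|^2=2$. Put
$e^0=\xi/V$ and $e^i=\iota_{e_0}\omega_i$. These 1-forms are orthonormal, and
\[
(e^0\wedge e^i)^+=\tfrac12\omega_i,\qquad dU=fVe^1 .
\]
We write $\Sw\omega_i=\sum_jS_{ij}\omega_j$.

\begin{lemma}\label{ident}
Where $V>0$ and $f>0$,
\begin{equation}\label{sub}
{\cal L}\sqrt f=\frac{V^2}{4f^{3/2}}
\left[S_{12}^2+S_{13}^2+4S_{23}^2+(S_{22}-S_{33})^2\right]\ge0 .
\end{equation}
\end{lemma}

{\it Proof.} By (\ref{killing}), $\nabla_{e_0}F=0$ and
$\nabla_{e_i}F=V\Sw\omega_i$. Hence
\begin{equation}\label{df}
e_0f=0,\qquad e_if=VS_{1i}.
\end{equation}
We take the divergence of (\ref{killing}). Since $\Sw$ is divergence-free and
$\sum_\mu\nabla_\mu\xi\wedge e^\mu=-d\xi$, we get
$\nabla^\mu\nabla_\mu F=-\Sw F$. Therefore
\[
f\Delta f+|\nabla f|^2=V^2\sum_{i,j}S_{ij}^2-f^2S_{11}.
\]
By (\ref{df}), $V^{-2}\langle\nabla U,\nabla f\rangle=fS_{11}$. So the last term
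cancels in $f{\cal L}f$, and
\[
f{\cal L}f=V^2\left(S_{12}^2+S_{13}^2+S_{22}^2+S_{33}^2+2S_{23}^2\right).
\]
Insert this and (\ref{df}) into
$2f^{3/2}{\cal L}\sqrt f=f{\cal L}f-\frac12|\nabla f|^2$. Using
$S_{11}=-S_{22}-S_{33}$ we obtain (\ref{sub}).\qed

The operator ${\cal L}$ is singular at the fixed points. The next lemma shows
that the singularity is harmless at negative nuts.

\begin{lemma}\label{strong}
Let $\mu\in\R$, and suppose that $\varphi=\sqrt f-\mu U$ has a local maximum at
a point $p$ with $f(p)>0$. If $p$ does not belong to a source, then $\varphi$ is
constant near $p$.
\end{lemma}

{\it Proof.} If $V(p)>0$, this is Hopf's strong maximum principle, by
Lemma~\ref{ident}. Otherwise $p$ is a negative nut, and $a\ne b$ because
$f(p)>0$. By (\ref{local}), $p$ is a critical point of $U$ with indefinite
Hessian.

We claim that at $p$ the Hessian of $\sqrt f$ is a multiple of that of $U$.
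Equation (\ref{killing}) gives $d(f^2)=2\,\iota_\xi(\Sw F)$. The circle rotates
$\Lambda^+_p$ about the axis $F(p)$ with non-zero angular speed $\kappa|a-b|$,
and $\Sw F$ is invariant. Hence $\Sw F=\sigma F$ at $p$ for some number
$\sigma$. As $\xi$ vanishes at $p$, it follows that
$d(f^2)=2\sigma\,dU+O(|z|^2)$, which proves the claim. Consequently, for all $t$
with one exception, $\varphi+tU$ has indefinite Hessian at $p$.

Take a closed ball $D$ about $p$ which contains no other fixed point, and on
which $f>0$ and $\varphi\le\varphi(p)$. If $\varphi=\varphi(p)$ at another
interior point, then $\varphi$ is constant on $D$ by Hopf's principle on the
punctured ball.

If there is no such point, we shrink $D$ so that $\varphi<\varphi(p)$ on
$\partial D$. For small $t$ the maximum of $\varphi+tU$ over $D$ is then attained
in the interior. Choose $t$ so that the Hessian at $p$ is indefinite. The maximum
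is then not attained at $p$. Since ${\cal L}(\varphi+tU)\ge0$, Hopf's principle
makes $\varphi+tU$ constant on $D$. This contradicts the indefiniteness of its
Hessian.\qed

\begin{lemma}\label{bound}
There is at least one source. Let $\alpha,\mu\ge0$ be such that
\begin{equation}\label{est}
\sqrt f\le\alpha+\mu U
\end{equation}
holds on all sources. Then (\ref{est}) holds on $\M$, and one of the following
occurs.
\begin{description}
\item[L1] Equality holds everywhere.
\item[L2] The inequality is strict away from the sources. If $\alpha=0$, then
moreover $\mu^2c>1$.
\end{description}
\end{lemma}

{\it Proof.} The function $\varphi=\sqrt f-\alpha-\mu U$ tends to $-\alpha\le0$
at infinity. Suppose it is positive somewhere. Then it attains its maximum, and
the set where it does so misses the sources and lies in $\{f>0\}$. This set is
closed, and it is open by Lemma~\ref{strong}. So $\varphi$ is a positive
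constant, which is absurd. This proves (\ref{est}).

If there were no source we could take $\alpha=\mu=0$ and conclude that
$F\equiv0$. So a source exists. Since $f>0$ on it, $\alpha$ and $\mu$ are not
both zero, and $\alpha+\mu U>0$ on $\M$. By Lemma~\ref{strong}, the zero set of
$\varphi$ is open and closed in the complement of the sources, which is
connected. Thus either $\varphi\equiv0$, or $\varphi<0$ away from the sources.

In the second case suppose $\alpha=0$. By compactness there is $0<\mu'<\mu$ with
$\sqrt f\le\mu'U$ on the boundary of the end $\M^\infty$. The argument of the
first paragraph, applied on $\M^\infty$, extends this inequality to the whole
end. Letting $r\to\infty$ and using (\ref{flux}) we get $\mu'^2c\ge1$.\qed

To identify the case of equality we use two known results.

The first is due to Derdzi\'nski \cite{De}. Suppose that $W^+$ of an oriented
Einstein 4-manifold has exactly two distinct eigenvalues at each point. Then
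$|W^+|^{2/3}g$ is locally K\"ahler, with K\"ahler form in the simple eigenspace.

The second is due to Li \cite{Li}, building on Biquard and Gauduchon \cite{BG}.
A complete, non-compact, Hermitian, non-K\"ahler, Ricci-flat 4-manifold with
square integrable curvature and non-Euclidean volume growth is Kerr, Chen--Teo,
Taub-bolt, or Taub-NUT with reversed orientation.

\begin{lemma}\label{equal}
If $\sqrt f=\mu U$ on $\M$ for a constant $\mu>0$, then $(\M,g)$ is Kerr,
Chen--Teo, Taub-bolt or Taub-NUT.
\end{lemma}

{\it Proof.} We have $f>0$ and ${\cal L}\sqrt f=0$. By (\ref{sub}), $(S_{ij})$ is
diagonal with $S_{22}=S_{33}$. By (\ref{df}),
\[
S_{11}=V^{-1}e_1(\mu^2U^2)=2\mu^4U^3>0 .
\]
By continuity, $W^+$ has exactly two distinct eigenvalues at every point of
$\M$, and $F$ spans the simple eigenspace. So $U^2g$ is K\"ahler, with K\"ahler
form a constant multiple of $F$. Thus $g$ is Hermitian. It is not K\"ahler,
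because $W^+\ne0$ and the scalar curvature vanishes. By Lemma~\ref{asym}, Li's
theorem applies.\qed

\section{The theorem}

We need one more known result, the positive mass theorem with point
singularities of Li and Mantoulidis \cite[Theorem~1.9]{LM}. Consider a complete
asymptotically flat 3-manifold without boundary. Suppose that its metric is
smooth with non-negative scalar curvature outside a finite set, and is uniformly
equivalent to a smooth metric near that set. If the mass is zero, then the
manifold is Euclidean space.

\medskip\noindent
{\it Proof of the theorem.} We first dispose of the half-flat case, and then
prove (a) and (b).

\medskip\noindent
{\bf 1.} One of $F_\pm$ vanishes identically.

\medskip
Orient $\M$ so that $F_+\equiv0$. Then $W^+=0$ by (\ref{killing}), so $\M$ is
hyperk\"ahler by {\bf T2}. Since $\nabla\xi$ is anti-self-dual, $\xi$ preserves
the three K\"ahler forms, and by {\bf T2} it has a moment map for each of them.
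By Bielawski's classification \cite{Bi}, a complete simply connected
hyperk\"ahler 4-manifold of finite topological type with such a circle action is
a Gibbons--Hawking space. That is, it has the form (\ref{mTN}), with the constant
1 possibly replaced by another non-negative constant. As $V\to1$, the metric is
multi-Taub-NUT.

From now on neither of $F_\pm$ vanishes identically. Hence $U_\pm>0$ and
$c_\pm>0$.

\medskip\noindent
{\bf 2.} Proof of (a).

\medskip
Orient $\M$ so that no nut is positive. By Lemma~\ref{bound} there is a source,
and all sources are bolts. On each of them $f=2\kappa$, by (\ref{local}). Apply
Lemma~\ref{bound} with $\alpha=\sqrt{2\kappa}$ and $\mu=0$. Case {\bf L1} is
impossible because $f\to0$ at infinity. So at every nut
\[
2\kappa|a-b|=f<2\kappa .
\]
The weights are coprime integers, so $a=b=1$. By Lemma~\ref{rods} there are no
exceptional orbits, and by (\ref{RH}) the group $\Gamma$ is trivial.

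It remains to exclude nuts with $a=b=1$. We use the doubling of \cite{BM,MS},
now allowing conical points. (Actions without exceptional orbits are also
considered in \cite[Appendix~B]{LS}.) Take two copies of $\N$ with the metrics
\begin{equation}\label{double}
g^{(\pm)}=\frac1{16}\left(\sqrt{4V^2+U_+U_-}\pm2V\right)^2h .
\end{equation}
Both conformal factors are positive on all of $\N$. Glue the two copies along
the bolts and compactify the end of the second copy by one point. This gives a
connected 3-manifold $\Sigma$ with one end and a metric $\widehat g$. We check
the hypotheses of the positive mass theorem.

{\it The bolts.} Let $\nu(y)$ be a local unit normal field on a bolt. Along the
hypersurface $(\rho,y)\mapsto\exp(\rho\,\nu(y))$, with $\rho$ of either sign, we
have $\xi=\rho\zeta$, where $\zeta$ is smooth and transverse to the hypersurface.
Hence $h=g-|\zeta|^{-2}\zeta\otimes\zeta$ restricts to a smooth metric in the
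coordinates $(\rho,y)$, which are coordinates on the double. The flow through
half a period reverses $\rho$. So $h$ and $U_\pm$ are invariant under
$\rho\mapsto-\rho$, while $\pm V$ combine into the smooth function $\rho|\zeta|$.
Thus $\widehat g$ is smooth across the bolts.

{\it The ends.} By (\ref{exp}), $g^{(+)}_{ij}=\delta_{ij}+O^2(r^{-2})$, so the
mass is zero. On the second copy,
\[
g^{(-)}_{ij}=\left(\frac{c_+c_-}{16r^2}\right)^2
\left(\delta_{ij}+O(r^{-1})\right).
\]
After an inversion, this is uniformly equivalent to a smooth metric near the
added point.

{\it The nuts.} Near a nut the rescalings of $\widehat g$ converge, smoothly away
from the vertex, to the quotient of flat $\C^2$ by the Hopf action. This quotient
is the cone $d\rho^2+\frac14\rho^2d\Omega^2$. It is uniformly equivalent to a
Euclidean metric, and it has scalar curvature $6/\rho^2$.

{\it The scalar curvature.} Put
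\[
v_\pm=\frac{U_\pm}{2-U_\pm},\qquad
\Theta=\frac{4V^2}{4V^2+U_+U_-}<1,\qquad
A=\tfrac12(v_+dv_--v_-dv_+).
\]
These are well defined because $2-U_\pm=2V^2+U_\mp>0$. Write
$g^{(\pm)}=\Omega_{(\pm)}^2\gamma$. It is shown in \cite[Sect.~4]{MS} that the
field equations imply, wherever $V>0$,
\[
\Omega_{(\pm)}^4\,R\big(g^{(\pm)}\big)
=\frac{3\pm2\sqrt\Theta}{2\Theta^3}\,|A|_\gamma^2\ge0 .
\]

The positive mass theorem now shows that $\widehat g$ is flat. As it is not flat
near a nut, there are no nuts. So $\M$ is simply connected, has no isolated fixed
points, and its non-trivial orbits form an asymptotically flat manifold on which
$V\to1$. By the theorem of \cite{MS}, $(\M,g)$ is Schwarzschild or Taub-bolt.

\medskip\noindent
{\bf 3.} Proof of (b).

\medskip
We can orient $\M$ so that there is at most one source. For a semi-definite
intersection form this is Lemma~\ref{form}. For $\chi(\M)\le3$ it follows from
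Lemma~\ref{rods}, since the numbers of sources for the two orientations add up to
$\chi(\M)$. If there is no positive nut, part (a) applies. So we may assume that
there is exactly one positive nut $P$, with weights $a,b$, and that there are no
bolts. Put
\[
Q=\sum_{{\rm negative\ nuts}\ p}\left|\frac1{a_p}-\frac1{b_p}\right|,
\qquad \mu=\frac{\sqrt{f(P)}}{U(P)} .
\]

By Lemma~\ref{bound}, $\sqrt f\le\mu U$ on $\M$. With (\ref{local}) this gives
\[
\mu^2U(P)^2=2\kappa(a+b),\qquad \mu^2U(p)^2\ge2\kappa|a_p-b_p|
\]
at every negative nut $p$. Multiplying the second identity in (\ref{locform}) by
$\mu^2/2\kappa$, we obtain
\begin{equation}\label{analytic}
\frac1a+\frac1b\ \ge\ Q+\frac{2\mu^2c}{|\Gamma|}.
\end{equation}

We now derive an opposite inequality from the chains. First, no line consists of
negative nuts only. Indeed, since $\Gamma$ is cyclic there are at most two
non-compact rods. If such a line existed, every other chain would be compact.
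Lemma~\ref{chains} and the first identity in (\ref{locform}) would then show that
$e$ is not an integer, contrary to {\bf T4}.

Start on the $j$th non-compact rod, whose weight is $q_j$, and follow its chain
inwards. By the last paragraph we arrive either at $P$ or at a free end. Stop
there, and let $w_j$ be the last weight. Thus $w_j$ is 1 or a weight of $P$. The
portions of chains traversed for different $j$ have no negative nut in common,
and each of the two weights of $P$ is used at most once. The triangle inequality
along each portion gives
\[
Q\ge\sum_j\left(\frac1{w_j}-\frac1{q_j}\right).
\]
Adding (\ref{RH}) we find
\begin{equation}\label{topological}
Q+\frac2{|\Gamma|}\ \ge\ 2-\sum_j\left(1-\frac1{w_j}\right)\ \ge\
\frac1a+\frac1b .
\end{equation}

Together, (\ref{analytic}) and (\ref{topological}) give $\mu^2c\le1$. This rules
out case {\bf L2} of Lemma~\ref{bound}. Hence $\sqrt f=\mu U$ everywhere, and
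Lemma~\ref{equal} completes the proof.\qed

\section{Discussion}

The theorem leaves three questions open.
\begin{description}
\item[P1.] Can {\bf T4} be dropped from part (b)?
\item[P2.] What can be said when there are several sources for each orientation?
\item[P3.] Can the assumptions on the action and on the end be weakened?
\end{description}

{\bf P1.} We used {\bf T4} only to exclude a line of negative nuts. The rest of
part {\bf 3} of the proof holds for every $\Gamma$. So (b) remains true for any
end, provided that no such line occurs. We have not been able to exclude such a
line in general. A small undecided configuration has $\Gamma=\Z_3$ and
$e=\frac23$. It consists of a line of two negative nuts with weights $(3,2)$ and
$(2,3)$, and a separate positive nut with weights $(1,1)$. It violates
(\ref{topological}), and Lemma~\ref{bound} does not rule it out.

\medskip
{\bf P2.} Consider an instanton which satisfies {\bf T1}--{\bf T4} and is not in
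the list of part (b). The proof shows that it has nuts of both signs and at least
two sources for each orientation. Lemma~\ref{bound} with $\mu=0$ restricts its
weights further. At every nut, $|a-b|$ is strictly smaller than the largest value
of $a+b$ among the nuts of the opposite sign. The examples known to us are toric
\cite{LS,Te,ADN2}. It would be interesting to know whether a second Killing field
must always exist.

\medskip
{\bf P3.} We have assumed that the orbits close and, as in \cite{MS}, we have
imposed the decay condition on the orbit space. Kerr and Chen--Teo metrics with
irrational rotation are therefore not covered. They belong to the toric theory.
Lemmas \ref{ident} and \ref{strong} are local and do not use closed orbits, so
they may also be useful for other ends, such as asymptotically locally Euclidean
ones.

\end{document}
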